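\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Removal of the two-pion cut in the determination of the $\pi NN$ coupling from $\bar pp\rightarrow\bar nn$ spin transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the two-pion cut limits the model-independent extrapolation of charge exchange data to the pion pole, and that a spin measurement removes this cut. With unpolarized data, or with nucleon spins normal to the scattering plane, the best attainable error on the coupling falls with the luminosity ${\cal L}$ as ${\cal L}^{-\alpha_2/2}$, where $\alpha_2<2/3$ at every energy and for every angular range. Under the standard analyticity assumptions, a combination of three depolarization parameters is regular up to the three-pion threshold, whatever the absorption. An explicit estimator based on it has bounded systematic error and reaches a strictly larger exponent $\alpha_3$, which no polarization experiment can exceed. At 176 MeV, $\alpha_3=0.71$ already for $0\le -t\le3.9\,m_\pi^2$.
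\end{abstract}

The most precise values of the charged $\pi NN$ coupling constant come from indirect analyses. A chiral analysis of $NN$ data gives $g^2=13.92(9)$ \cite{REI}, and the Goldberger--Miyazawa--Oehme sum rule gives $13.69(20)$ \cite{BAR}. Here $g^2$ stands for $g^2_{\pi NN}/4\pi$. Both values need considerable theoretical input, so that Chew's direct extrapolation to the pion pole \cite{CHE} remains of interest as a check. Its accuracy has long been disputed. For $np$ charge exchange the Difference Method gave $14.52(26)$ \cite{LOI}, while an analysis using conformal mapping gave $13.84(43)$ \cite{FRA}. The Nijmegen group has argued that the errors of such extrapolations are seriously underestimated \cite{SWA}; see also \cite{ARN}. A recent variant, based on the left-hand cut of the $S$ waves, has errors near 10\% \cite{LIU}.

For $\bar pp\to\bar nn$, Ericson and Loiseau \cite{EL} examined the data of the experiment PS206 \cite{BIR} with the help of pseudo-data. They found that the Chew polynomial shifts $g^2$ by about 2\%. They concluded that absorption restricts the accuracy to 4--5\% and that polarization does not help. Their evidence, drawn from two models and three fitting procedures, leaves open whether another procedure or another measurement would do better. The most efficient known use of analyticity is the conformal expansion of Cutkosky and Deo and of Ciulli \cite{CUT}, whose convergence stops at the two-pion cut. In this note we prove that no treatment of the unpolarized cross section has a better error exponent than this expansion. We then obtain a better exponent from another observable, and show that it is the last such improvement possible.

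Several ingredients are old. The absence of two-pion exchange from the $t$-channel singlet amplitude is contained in the dispersion theory of the $NN$ force \cite{GGMW,ALV}, and two- and three-pion cuts have been separated in forward dispersion relations \cite{GK}. The projection of unnatural parity exchange by polarization is known at high energy \cite{ADE}, and the spin combination used below is familiar from nuclear spin responses \cite{BLE}. Fractional power laws for the continuation of a single analytic function are also known \cite{DEM}. What we have not found in the literature is the use of this projection to enlarge the domain of the pole extrapolation, or the resulting sharp limits for the different kinds of experiment.

We begin with the amplitudes. We put $m_\pi=1$, take equal nucleon masses $M_N$ and omit electromagnetic effects. The CM momentum $k$ is fixed, with $s=4(M_N^2+k^2)$ and $t=-2k^2(1-\cos\theta)$. The backward point is $t_b=-4k^2$, and $x=1-t$. Let $n$ be the normal to the scattering plane, $m$ the direction of the momentum transfer and $l$ the third axis. With the label 1 for the antinucleon and 2 for the nucleon, the scattering matrix is
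\begin{equation}
M=\phi_0+\phi_n\sigma_{1n}\sigma_{2n}+\phi_m\sigma_{1m}\sigma_{2m}+\phi_l\sigma_{1l}\sigma_{2l}
+\phi_e\sin\theta\,\frac{\sigma_{1n}+\sigma_{2n}}{\sqrt2}.
\label{M}
\end{equation}
In the notation of \cite{BYS,EL}, $\phi_{0,n}=(a\pm b)/2$, $\phi_{m,l}=(c\pm d)/2$ and $\phi_e\sin\theta=e/\sqrt2$. The $\phi$'s are combinations of the five Fermi invariant amplitudes with coefficients polynomial in $t$. Conversely, analytic $\phi$'s give analytic Fermi amplitudes provided that they obey the two conditions of angular momentum conservation \cite{GGMW,BYS},
\begin{equation}
\phi_m(0)=\phi_n(0),\qquad \phi_l(t_b)=\phi_n(t_b).
\label{kin}
\end{equation}
The pion pole occurs in $\phi_m$ alone, as the term $\pm g^2t/(\sqrt s\,x)$.

We make the two usual assumptions of the dispersion theory of two-pion exchange \cite{GGMW,ALV}.
\begin{itemize}
\item[(H1)] At fixed $s$ the Fermi amplitudes obey subtracted dispersion relations in $t$. Their singularities are the pion pole at $t=1$, a cut for $t\ge4$, and left-hand singularities at $t\le-U<t_b$.
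\item[(H2)] For $t<9$ the spectral functions of the right-hand cut are given by the two-pion term of $t$-channel unitarity, continued analytically in $s$.
\end{itemize}
For $\bar pp\to\bar nn$ the first left-hand singularity is the deuteron pole, at $U=4k^2+M_d^2$. We write ${\cal C}_\nu$, with $\nu=2,3$, for the plane cut along $t\le-U$ and $t\ge\nu^2$.

Our first point is that $\phi_m$ has no two-pion cut. Describe the antinucleon by its own $u$ spinors, and let ${\cal M}=8\pi\sqrt s\,M$ be the invariant amplitude. For each line $p_i\to p_i'$ put $W_i=\bar u(p_i')\gamma_5u(p_i)$. In the CM system the initial and final energies are equal, and $W_i$ is exactly the matrix element of $\vec\sigma_i\cdot(\vec p_i-\vec p_i^{\,\prime})$ between Pauli spinors. Hence $W_1W_2=t\,\sigma_{1m}\sigma_{2m}$, and
\begin{equation}
\Phi\equiv\sum_{\rm spins}{\cal M}\,W_1^*W_2^*=32\pi\sqrt s\;t\,\phi_m .
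\label{Phi}
\end{equation}
The same sum can be done covariantly. A term $(\bar u\Gamma_1u)(\bar u\Gamma_2u)$ in ${\cal M}$ contributes the product of the two traces
\begin{equation}
{\rm Tr}\,[(\gamma\cdot p_i'+M_N)\,\Gamma_i\,(\gamma\cdot p_i+M_N)\,\gamma_5],\qquad i=1,2.
\label{tr}
\end{equation}
Thus $\Phi$ is a combination of the Fermi amplitudes with coefficients polynomial in $s$ and $t$.

The two-pion term of the unitarity relation is an integral over products of two on-shell $\pi N$ amplitudes. By Lorentz invariance and parity each has the form $\Gamma=A_{\pi N}+B_{\pi N}\,\gamma\cdot Q$, where $Q$ is the relative momentum of the pions. The trace (\ref{tr}) then contains $\gamma_5$ and at most three Dirac matrices. It vanishes for every $Q$, and so does the spectral function of $\Phi$ below $t=9$. This is a linear relation with polynomial coefficients among the five spectral functions, so it survives the continuation to physical $s$. Since $\phi_m$ is regular at $t=0$ by (H1), we conclude that
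\begin{equation}
x\,\phi_m(t)\ \hbox{ is analytic in }{\cal C}_3 .
\label{three}
\end{equation}
The other four amplitudes are analytic in ${\cal C}_2$.

Nothing has been assumed about the $s$-channel intermediate states, so (\ref{three}) holds for any strength of the annihilation. The once-iterated pion exchange provides a simple check. Each line carries the factor $\vec\sigma\cdot\vec q_2\;\vec\sigma\cdot\vec q_1=\vec q_1\cdot\vec q_2+i\vec\sigma\cdot(\vec q_2\times\vec q_1)$, which has no spin component along the total transfer $\vec q_1+\vec q_2$.

The modulus of $\phi_m$ can be measured with an unpolarized beam. Let $S={\rm d}\sigma/{\rm d}\Omega$, and let $SD_{ii}=\frac14{\rm Tr}\,(M\sigma_{2i}M^\dagger\sigma_{2i})$ define the transfer of polarization from the proton to the neutron. Expand $M$ in the matrices $1,\sigma_{2n},\sigma_{2m},\sigma_{2l}$. The four terms add incoherently in $S$ and in $SD_{ii}$. In $SD_{ii}$ the terms $1$ and $\sigma_{2i}$ enter with a plus sign and the other two with a minus sign. The coefficient of $\sigma_{2m}$ is $\phi_m\sigma_{1m}$, and therefore \cite{BLE}
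\begin{equation}
|\phi_m|^2=\tfrac14\,S\,(1+D_{mm}-D_{nn}-D_{ll}).
\label{long}
\end{equation}
The normal parameter considered in \cite{EL} gives only $S(1-D_{nn})=2(|\phi_m|^2+|\phi_l|^2)$, in which the two-pion cut remains.

We now define one Chew function for each amplitude. With $f^\sharp(t)=\overline{f(\bar t)}$, put
\begin{equation}
y_\mu=s\,x^2\phi_\mu\phi_\mu^\sharp\quad(\mu=0,n,m,l),\qquad
y_e=s\,x^2\sin^2\!\theta\;\phi_e\phi_e^\sharp ,\qquad y=\sum_\mu y_\mu .
\end{equation}
In the physical region $y=sx^2S$ is the classical Chew function, and $y_m$ is given by (\ref{long}). Both equal $g^4$ at the pole. The function $y$ is analytic in ${\cal C}_2$, whereas $y_m$ is analytic in ${\cal C}_3$. The other four terms have double zeros at $t=1$.

A uniform error estimate needs some bound outside the measured region. Fix functions $w_\nu$ that are analytic and without zeros in ${\cal C}_\nu$, real on its real axis, and equal to 1 at the pole. They allow for growth at infinity and for singular points on the cuts, and they will affect only constants. We call ${\cal A}$ the class of amplitudes which have the pion pole with $g^2>0$, obey (\ref{kin}), have the analyticity just found, and satisfy
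\begin{equation}
\sum_\mu|y_\mu|\le B\,|w_2|\ \hbox{ in }{\cal C}_2,\qquad |y_m|\le B\,|w_3|\ \hbox{ in }{\cal C}_3 .
\label{class}
\end{equation}
An amplitude is called interior if (\ref{class}) holds with a constant smaller than $B$. By a model-independent extrapolation we mean one which uses no information beyond membership of ${\cal A}$.

The events are recorded in an interval $I=[t_1,t_2]\subset[t_b,0]$. They form a Poisson process of density ${\cal L}S(t)\,{\rm d}t$, with the efficiencies and the angular Jacobian included in ${\cal L}$. In a polarized experiment each event also carries spin labels. We call an experiment normal if the beam is unpolarized, the antineutron spin is not observed, and any polarization of the target or analysis of the neutron is along $n$. This includes the measurement of $S$, of the analyzing power and of $D_{nn}$.

The exponents are fixed by the conformal map of \cite{CUT}. Define
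\begin{equation}
\eta_\nu(t)=c_\nu\int_{t_2}^{t}\frac{{\rm d}t'}{\sqrt{(t'+U)(t'-t_1)(t'-t_2)(\nu^2-t')}},\qquad z_\nu=\cosh\eta_\nu ,
\label{map}
\end{equation}
where $c_\nu>0$ is chosen so that $\eta_\nu(t_1)=i\pi$. Put
\begin{equation}
\xi_\nu=\eta_\nu(1),\qquad\Lambda_\nu=\eta_\nu(\nu^2),\qquad\alpha_\nu=1-\xi_\nu/\Lambda_\nu .
\label{alpha}
\end{equation}
By the Schwarz--Christoffel formula, $\eta_\nu$ maps the upper half-plane onto the rectangle $0<{\rm Re}\,\eta<\Lambda_\nu$, $0<{\rm Im}\,\eta<\pi$. By reflection, $z_\nu$ maps ${\cal C}_\nu$ onto the ellipse with foci $\pm1$ and semi-major axis $\cosh\Lambda_\nu$, and it takes $I$ to $[-1,1]$.

The function $1-{\rm Re}\,\eta_\nu/\Lambda_\nu$ is harmonic in ${\cal C}_\nu\setminus I$. It equals 1 on $I$, 0 on the cuts and $\alpha_\nu$ at the pole. On $4\le t<9$ it is positive for $\nu=3$ and zero for $\nu=2$. The maximum principle therefore gives $\alpha_3>\alpha_2$.

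For an upper bound substitute $t=t_2+(\nu^2-t_2)\sin^2v$ in (\ref{map}). Then
\begin{equation}
1-\alpha_\nu=\frac{\int_0^{v_0}R\,{\rm d}v}{\int_0^{\pi/2}R\,{\rm d}v},\qquad
R=\frac1{\sqrt{(t+U)(t-t_1)}},\qquad \sin^2v_0=\frac{1-t_2}{\nu^2-t_2}.
\label{quad}
\end{equation}
Since $R$ decreases with $v$ and $\sin v_0\ge1/\nu$, we have at every energy and for every interval
\begin{equation}
\alpha_2<\frac23,\qquad \alpha_3<1-\frac2\pi\arcsin\frac13=0.784 .
\label{limit}
\end{equation}
Both limits are approached when $t_2=0$ and $|t_1|$ and $U$ become large.

Our result consists of three statements, in which $C$ and $c$ denote positive constants independent of ${\cal L}$.
\begin{itemize}
\item[(A)] From $S$, $D_{nn}$, $D_{mm}$ and $D_{ll}$ one can estimate $g^4$ with an rms error at most $C{\cal L}^{-\alpha_3/2}$, uniformly over ${\cal A}$. From $S$ alone the same holds with $\alpha_2$.
\item[(B)] Let $M$ be any interior amplitude with $\phi_l(1)\ne0$, and consider any normal experiment. For all large ${\cal L}$ there is a second amplitude $\tilde M\in{\cal A}$ with the following property. For at least one of $M$ and $\tilde M$, any given estimate of $g^2$ is wrong by $c{\cal L}^{-\alpha_2/2}$ or more with probability at least $3/8$.
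\item[(C)] The conclusion of (B) holds with $\alpha_3$ for every interior amplitude and every experiment, whichever spins are prepared or analyzed.
\end{itemize}
The condition in (B) is generic, and it holds for the regularized Born amplitudes of \cite{EL}.

We first prove (A), by constructing the estimator and bounding its systematic and statistical errors. Share the luminosity equally among the three axes $i=n,m,l$ and the two orientations of the target. Let $\tau=\pm1$ be the product of the target orientation and the response of the neutron analyzer. Its mean at given $t$ and $i$ is $PD_{ii}$, where $P\le1$ is the product of the target polarization and the analyzing power. Give each event the weight
\begin{equation}
\omega=\tfrac14\,(1+3\epsilon_i\tau/P),\qquad\epsilon_m=1,\quad\epsilon_n=\epsilon_l=-1 .
\end{equation}
By (\ref{long}) its mean at given $t$ is $|\phi_m|^2/S$, and $\omega^2\le1/P^2$. In this case we take $\nu=3$ and $Y=y_m$. In the unpolarized case we take $\omega=P=1$, $\nu=2$ and $Y=y$. Dropping the index $\nu$ and writing $z(t)=\cos\vartheta$ on $I$, the estimator of $g^4$ with $N$ terms is
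\begin{equation}
\hat G_N=\frac1{\cal L}\sum_{\rm events}\omega\,\frac{s\,x^2z'(t)}{w(t)}\,K_N(\vartheta),\qquad
K_N=\frac2\pi\sum_{j=1}^N\frac{\sinh j\xi}{\sinh\xi}\,\sin j\vartheta .
\label{est}
\end{equation}

The function $F=Y/w$ is analytic and bounded by $B$ in the ellipse. Shifting the contour in the Fourier integral gives $F=\sum_j\gamma_je^{ij\vartheta}$ with $|\gamma_j|\le Be^{-|j|\Lambda}$ and $\gamma_{-j}=\gamma_j$. Consequently
\begin{equation}
F\sin\vartheta=\sum_{j\ge1}\beta_j\sin j\vartheta,\qquad
|\beta_j|=|\gamma_{j-1}-\gamma_{j+1}|\le2B\cosh\Lambda\;e^{-j\Lambda}.
\end{equation}
At the pole $\vartheta=i\xi$, so that $g^4=\sum_j\beta_j\sinh j\xi/\sinh\xi$. The mean of (\ref{est}) is $\int_0^\pi FK_N\sin\vartheta\,{\rm d}\vartheta$, which is the sum of the first $N$ terms of this series. Summing the remaining terms bounds the systematic shift:
\begin{equation}
|\langle\hat G_N\rangle-g^4|\le\frac{B\cosh\Lambda}{\sinh\xi\,(e^{\Lambda-\xi}-1)}\;e^{-N(\Lambda-\xi)} .
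\label{bias}
\end{equation}
The variance of a sum over Poisson events is the integral of the squared summand against their density. Let $V=P^{-2}\max_I(s\,x^2y\,z'/w^2)$, which is bounded on ${\cal A}$. Then
\begin{equation}
{\rm Var}\,\hat G_N\le\frac V{\cal L}\int_0^\pi K_N^2\,{\rm d}\vartheta
\le\frac{V\,e^{2N\xi}}{2\pi{\cal L}\,\sinh^2\!\xi\,(1-e^{-2\xi})} .
\label{var}
\end{equation}
Take for $N$ the least integer with $e^{2N\Lambda}\ge{\cal L}$. Both errors are then at most of order ${\cal L}^{-\alpha/2}$, which proves (A). The coupling itself is estimated by $\max(\hat G_N,0)^{1/2}$, with an error at most $|\hat G_N-g^4|/g^2$.

The bounds (\ref{bias}) and (\ref{var}) hold for every $N$ and ${\cal L}$, and the above choice of $N$ does not require a knowledge of $B$. Even if no bound (\ref{class}) is assumed, $Y$ is bounded on every smaller ellipse. For each fixed amplitude one then obtains any exponent below $\alpha$.

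Next we consider the limits on the precision, using the standard comparison of two hypotheses \cite{TSY}. Suppose that the density of every outcome for $\tilde M$ is that for $M$ multiplied by $1+\kappa$, with $|\kappa|\le e^{-N\Lambda}$. The expected number of events is at most $C_0{\cal L}$ for some $C_0$. Since $(1+\kappa)\ln(1+\kappa)-\kappa\le\kappa^2$, the relative entropy of the two Poisson processes is at most $C_0{\cal L}e^{-2N\Lambda}$. Choose for $N$ the least integer with
\begin{equation}
e^{2N\Lambda}\ge8C_0{\cal L}.
\label{N}
\end{equation}
By Pinsker's inequality, the two probabilities of any set of data then differ by at most $1/4$. An estimate cannot be closer than $|\tilde g^2-g^2|/2$ to both couplings. For one of the two amplitudes it is therefore wrong by at least this amount with probability at least $3/8$. By (\ref{N}), $e^{-N(\Lambda-\xi)}$ is of order ${\cal L}^{-\alpha/2}$. It remains only to construct $\tilde M\in{\cal A}$ with $|\kappa|\le e^{-N\Lambda}$ and $|\tilde g^4-g^4|\ge c\,e^{-N(\Lambda-\xi)}$.

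For this we use $H_\nu=e^{-N\Lambda_\nu}\cosh N\eta_\nu$, which is a real polynomial in $z_\nu$. It satisfies
\begin{equation}
|H_\nu|\le1\ \hbox{in }{\cal C}_\nu,\qquad|H_\nu|\le e^{-N\Lambda_\nu}\ \hbox{on }I,\qquad
\tfrac12\le H_\nu(1)\,e^{N(\Lambda_\nu-\xi_\nu)}\le1,
\label{H}
\end{equation}
and it tends to zero uniformly on compact subsets of ${\cal C}_\nu$ as $N\to\infty$.

Statement (C) follows with $\tilde M=(1+\varepsilon H_3)^{1/2}M$, for a small fixed $\varepsilon>0$. The analyticity and the conditions (\ref{kin}) are preserved, and so is (\ref{class}) because $M$ is interior. Every counting rate is multiplied by $1+\varepsilon H_3$, whatever the spins, and $\tilde g^4-g^4=\varepsilon g^4H_3(1)$.

For (B) the same multiplication by a function of $z_2$ is not allowed, since it would give $\phi_m$ a two-pion cut. We shall instead change $\phi_m$ within ${\cal C}_3$ and hide the change in $\phi_l$. In a normal experiment each rate is a non-negative combination of the four rates for the nucleon spin along $n$. The two non-flip rates contain neither $\phi_m$ nor $\phi_l$. The two flip rates both equal $|\phi_m|^2+|\phi_l|^2$, because the interference vanishes in the trace over the antinucleon spin. If $\phi_0$, $\phi_n$ and $\phi_e$ are kept fixed, we therefore need only control $y_m+y_l$.

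Let $\zeta$ map ${\cal C}_3$ conformally onto the unit disc, with $\zeta$ real on the real axis and $\zeta(1)=0$. Define
\begin{equation}
r=\frac{(\zeta-\zeta(0))(\zeta-\zeta(t_b))}{\zeta(0)\,\zeta(t_b)},\qquad h=\varepsilon\,r\,H_2,\qquad Z=\frac{y_l}{\zeta^2}.
\end{equation}
The function $r$ is bounded, equals 1 at the pole and vanishes at $0$ and $t_b$. The function $Z$ is analytic in ${\cal C}_2$, with $Z(1)>0$ since $\phi_l(1)\neq0$. Choose a closed disc $\Delta\subset{\cal C}_2$ centered at $t=1$, disjoint from $I$, such that $Z\ge Z(1)/2$ on its real diameter. Outside $\Delta$ we have $|\zeta|\ge\zeta_0>0$, so that $Z/w_2$ is bounded in ${\cal C}_2$. We take $\varepsilon$ so small that $\varepsilon\sup|r|\le\zeta_0^2/2$.

The new Chew functions are
\begin{equation}
\tilde y_m=(1-\psi)\,y_m,\qquad\tilde y_l=y_l+\psi\,y_m-hZ,\qquad\psi=r^2(\lambda_0+\lambda_1\zeta)^2 .
\label{new}
\end{equation}
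The real numbers $\lambda_0>0$ and $\lambda_1$ are chosen so that $\psi y_m-hZ$ has a double zero at the pole. Equality of the values gives $\lambda_0^2=h(1)Z(1)/g^4$. Equality of the logarithmic derivatives is a linear equation for $\lambda_1/\lambda_0$, in which the only term depending on $N$ is $H_2'(1)/H_2(1)=O(N)$. Hence $\lambda_1=O(N\lambda_0)$, and by (\ref{H})
\begin{equation}
\sup_{{\cal C}_3}|\psi|=O\big(N^2e^{-N(\Lambda_2-\xi_2)}\big)\to0 .
\end{equation}
For small fixed $\varepsilon$ and large $N$ the functions (\ref{new}) thus satisfy (\ref{class}).

We must still show that they come from amplitudes. For the first we take $\tilde\phi_m=(1-\psi)^{1/2}\phi_m$. It obeys (\ref{three}), and $\tilde\phi_m(0)=\phi_m(0)$.

For the second we need $\tilde y_l\ge0$ on $-U<t<4$. Outside $\Delta$ this follows from $\tilde y_l=y_l(1-h/\zeta^2)+\psi y_m$, since $|h/\zeta^2|\le1/2$ and $\psi\ge0$. In $\Delta$ the function $(\psi y_m-hZ)/\zeta^2$ is analytic, and it tends to zero on the boundary as $N\to\infty$. By the maximum principle it tends to zero throughout $\Delta$. For large $N$ we thus have $\tilde y_l/\zeta^2>0$ on the real diameter.

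The function $E=\tilde y_l/(\zeta^2w_2)$ is therefore bounded and analytic in ${\cal C}_2$, non-negative on its real axis and not identically zero. It can be factorized in the manner of Fej\'er and Riesz. Its complex zeros come in conjugate pairs and its real zeros have even order. Map ${\cal C}_2$ symmetrically onto a disc, and let ${\cal B}$ be the Blaschke product containing one zero of each pair and half of each real zero. The quotient $E/({\cal B}{\cal B}^\sharp)$ is bounded, has no zeros and is positive on the real axis. It thus has a bounded analytic square root $J=J^\sharp$. The amplitude
\begin{equation}
\tilde\phi_l=e^{i\chi}\,{\cal B}\,J\,\sqrt{w_2}\;\frac{\zeta}{\sqrt s\,x}
\end{equation}
is analytic in ${\cal C}_2$, has no pole and reproduces $\tilde y_l$. Since $r(t_b)=0$, its modulus at $t_b$ equals that of $\phi_l$. We choose the constant phase $\chi$ so that $\tilde\phi_l(t_b)=\phi_l(t_b)$. Then (\ref{kin}) holds and $\tilde M\in{\cal A}$.

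By (\ref{new}), the sum $y_m+y_l$ has changed by $-h\,y_l/\zeta^2$. On $I$ its relative change is at most $\frac12e^{-N\Lambda_2}$. The coupling has changed by $g^4-\tilde g^4=\varepsilon H_2(1)Z(1)$. This completes the proof of (B).

The role of absorption is now clear. The amplitude $M$ in (B) and (C) may be as strongly absorbed as one likes, and the exponents do not depend on it. Absorption enters (\ref{bias}) and (\ref{var}) only through $B$ and $V$. The two-constants theorem gives $g^4\le(\max_IY/w)^{\alpha}B^{1-\alpha}$, so that a quenched cross section raises the smallest value which $B$ can have. The loss of accuracy noted in \cite{EL} thus concerns the constant in the error law. The power in that law is set by the position of the first cut.

Table 1 gives the exponents, obtained from (\ref{quad}) by elementary quadrature. For comparison it also gives the exponent $\alpha_{\rm pol}$ guaranteed for polynomials in $t$. This follows from (\ref{bias}) and (\ref{var}) with $z$ linear in $t$ and with the ellipse through $t=4$, as in \cite{DEM}. The first row is the range of the first 30 points of PS206. There $\alpha_3$ already exceeds the limit $2/3$, which no normal experiment can reach at any energy.

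This last inequality is easily checked. The function $R$ is decreasing and convex in $t$, and the mean of $t$ over $v$ is $9/2$. Jensen's inequality in (\ref{quad}) then gives
\begin{equation}
1-\alpha_3\le\frac2\pi\arcsin\Big(\frac13\Big)\,\frac{R(t=0)}{R(t=9/2)}=0.321<\frac13 .
\end{equation}

Table 2 shows the effect of adding one term in the same range. For polynomials the predicted growth of the statistical error is a factor 2.65. The errors on $g^4$ in the Chew fits of \cite{EL} to these 30 points grow by a factor 2.7 between five and six terms. With the longitudinal function $y_m$, the bound on the systematic shift falls by a factor 14 for each new term, against a factor 2.2 for polynomials.

The argument applies equally to $np\to pn$, with $t$ the transfer from the neutron to the forward proton. The neutral pion pole then gives $U=4k^2+1$, and the $D_{ii}$ become the transfer coefficients from the beam to the fast proton. This may be the easier experiment. In the antiproton case the neutron is slow near $t=0$, and the third row of Table 1 shows the cost of omitting recoil energies below 10 MeV.

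Two calibration errors must be added to those considered so far. A relative error $\delta$ in the absolute normalization changes $g^2$ by the fraction $\delta/2$, as in any pole extrapolation. If the true $P$ is $1+\delta$ times the assumed one, $y_m$ is replaced by $y_m+\delta\,(y_m-y/4)$. This changes $g^2$ by the fraction $3\delta/8$ to first order, and it brings back a two-pion cut of relative order $\delta$. Polarimetry also lowers ${\cal L}$ and raises $V$. The gain is one of exponent, and the luminosity at which it outweighs these losses depends on the apparatus.

We have determined how fast the error of a model-independent pole extrapolation can decrease. For unpolarized and normal measurements the exponent is $\alpha_2$, so the error always falls more slowly than ${\cal L}^{-1/3}$. This confirms the negative judgement of \cite{EL} on the normal polarization transfer. That judgement does not extend to spins in the scattering plane. They remove the two-pion cut exactly and raise the exponent to $\alpha_3$, the best possible for any spin measurement. The removal of the cut rests on (H1) and (H2), which are standard but have not been derived from QCD. The limits (B) and (C) refer to the class ${\cal A}$. They do not cover analyses which also impose $s$-channel unitarity or compute the cuts from $\pi N$ data, and such analyses remain at present the more precise ones. We quote no new value of $g^2$. That would require a measurement of $D_{mm}-D_{ll}$ near the forward direction and an estimate of $B$.

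\begin{table}[h]
\caption{Exponents $\alpha$ in the error law ${\cal L}^{-\alpha/2}$ for polynomials, for the best normal experiment and for the longitudinal cross section (\ref{long}). The interval $I$ and $U$ are in units of $m_\pi^2$.}
\begin{center}
\begin{tabular}{|l|c|c||c|c|c|}
\hline
Reaction & $I$ & $U$ & $\alpha_{\rm pol}$ & $\alpha_2$ & $\alpha_3$\\
\hline
$\bar pp\to\bar nn$, 176 MeV & $[-3.9,\,0]$ & 198 & 0.45 & 0.61 & 0.71\\
$\bar pp\to\bar nn$, 176 MeV & $[t_b,\,0]$, $t_b=-17.0$ & 198 & 0.49 & 0.65 & 0.76\\
$\bar pp\to\bar nn$, 176 MeV & $[t_b,\,-1]$ & 198 & 0.35 & 0.54 & 0.67\\
$np\to pn$, 162 MeV & $[-3.9,\,0]$ & 16.6 & 0.45 & 0.60 & 0.69\\
\hline
\multicolumn{3}{|l||}{Limit for large $|t_1|$ and $U$, with $t_2=0$} & 1/2 & 2/3 & 0.784\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[h]
\caption{Factors by which one more term multiplies the bounds on the statistical and systematic errors, for the first row of Table 1. The last column is the factor in luminosity which halves the total error asymptotically.}
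\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
Method & $e^{\xi}$ & $e^{-(\Lambda-\xi)}$ & $2^{2/\alpha}$\\
\hline
Polynomial, $y$ & 2.65 & 0.45 & 21\\
Conformal, $y$ & 3.35 & 0.15 & 9.6\\
Conformal, $y_m$ & 2.95 & 0.07 & 7.0\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
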